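\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title{Shapiro lemma for Schwartz functions on families of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Nash group $G$ act on a Nash manifold. We study the Lie algebra cohomology of the space of generalized Schwartz sections of an equivariant bundle. For transitive actions we remove the topological assumptions from the Shapiro lemma of Aizenbud and Gourevitch. For almost linear $G$ we then remove transitivity, assuming only that all orbits have the same dimension. The stabilizers may degenerate, and the orbit space need not be separated. We express the cohomology through complexes of finite rank attached to the stabilizers. We prove that it is Hausdorff and that the classes supported on single orbits span a dense subspace. It remains Hausdorff if the dimension drops on finitely many orbits.
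\end{abstract}

\tableofcontents

\section{Introduction}

Our setting is Schwartz analysis on Nash (smooth semi-algebraic) manifolds, as developed by Aizenbud and Gourevitch \cite{AG1}. Section \ref{Prel} collects what we need from it.

Given a Nash vector bundle $E$ over $M$, we write $\Sc(M,E)$ for its Schwartz sections, $\G(M,E)$ for its generalized Schwartz sections, and $\G_Z(M,E)$ for those supported in a closed set $Z$. Gothic letters stand for Lie algebras, and $L^0$ is the identity component of a group $L$. The relative Lie algebra complex $\Hom_L(\Lambda^\bullet(\mathfrak a/\fl),V)$ is denoted by $C(\mathfrak a,L;V)$, and its cohomology by $H^i(\mathfrak a,L;V)$.

Let a Nash group $G$ act transitively on $M$ with stabilizer $H$, and let $E$ be an equivariant Nash bundle with fiber $V$. The Shapiro lemma of \cite{AG2} states that
\begin{equation}\label{old}
H^i(\g,\G(M,E))\cong H^i(\h,V)
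\end{equation}
if $G$ and $H$ have the cohomology of a point. The last section of that paper proposes to remove this assumption, and we do this first. Since only $\g$ is involved, nothing is lost by taking $G$ connected.

\begin{maintheorem}\label{A}
Let $G$ be any connected Nash group, and let $M,H,E,V$ be as above. Choose maximal compact subgroups $L\subset H$ and $K\subset G$ with $L\subset K$. Then
$$H^i(\g,\G(M,E))\cong H^i(\fk\oplus\h,L;V),$$
where $L$ is embedded diagonally and $\fk$ acts trivially on $V$. Formula \eqref{old} holds for all $E$ and $i$ if and only if $M$ is contractible.
\end{maintheorem}

Our main goal is to remove transitivity. Let $G$ be \emph{almost linear}, that is, let it have a Nash representation with finite kernel. All linear algebraic groups are of this kind. Fix a maximal compact subgroup $K$, and suppose that all the $G$-orbits in $M$ have the same dimension.

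The base point of a transitive action is now replaced by a slice. A \textbf{slice} for an invariant Nash submanifold $Z\subset M$ consists of a compact subgroup $L\subset K$, a Nash manifold $Y$ with an action of the finite group $\Gamma=L/L^0$, a closed Nash submanifold $\sigma\subset Y$ fixed pointwise by $\Gamma$, and an $L$-equivariant Nash map $\iota:Y\to M$, such that:
\begin{itemize}
\item[(a)] for every $y\in Y$, $d\iota$ identifies $T_yY$ with the normal space to the orbit of $\iota(y)$;
\item[(b)] $\iota^{-1}(\overline Z)=\sigma$, and $s\mapsto G\iota(s)$ is a bijection from $\sigma$ onto the set of orbits in $Z$;
\item[(c)] for every $s\in\sigma$, $L$ is a maximal compact subgroup of the stabilizer of $\iota(s)$.
\end{itemize}
We write $\h_y$ for the Lie algebra of the stabilizer of $\iota(y)$, and $E_y$ for the fiber of $E$ at $\iota(y)$.

We also allow cohomology relative to a compact subgroup, and restriction to an open set that is not $G$-invariant.

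\begin{maintheorem}\label{B}
Let an almost linear Nash group $G$ act on a Nash manifold $M$ with all orbits of the same dimension, and let $E$ be an equivariant Nash bundle. Let $J\subset G$ be a compact subgroup and $U\subset M$ a $J$-invariant open semi-algebraic subset. Then for every $i$:
\begin{itemize}
\item[(i)] The spaces $H^i(\g,J;\G(U,E))$ and $H_i(\g,J;\Sc(U,E))$ are Hausdorff.
\item[(ii)] The classes of cocycles supported in a single orbit span a dense subspace of $H^i(\g,J;\G(U,E))$.
\item[(iii)] There is a finite partition of $M$ into invariant Nash submanifolds with slices, such that $H^i(\g,J;\G(U,E))$ has a filtration with one factor
$$H^i\big(\G_\sigma(Y,\cC)\big)^{\Gamma}$$
for each slice. Here $\cC$ is a bounded complex of Nash vector bundles on $Y$ whose differentials are bundle maps. For $U=M$ one can take
$$\cC_y=C(\fk\oplus\h_y,L^0;E_y)\ \text{ if $J=1$ and $G$ is connected},\qquad
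\cC_y=C(\h_y,L^0;E_y)\ \text{ if $J=K$}.$$
\end{itemize}
\end{maintheorem}

For instance, $SL_2(\R)$ acts on $\mathfrak{sl}_2(\R)\setminus 0$ with two-dimensional orbits. Here both compact and split tori degenerate to unipotent stabilizers, and the orbit space is not separated.

\begin{maintheorem}\label{C}
Part (i) of Theorem \ref{B} holds under the following weaker assumption: the points at which the orbit dimension is not locally constant form finitely many orbits.
\end{maintheorem}

Several extensions of \cite{AG2} are known. For transitive actions, finite dimensionality without topological assumptions was proved in \cite[Proposition 3.1.1]{AGKL}. A relative Shapiro lemma for the product of a homogeneous space with another manifold, under topological assumptions, appears in \cite{AGS}. Chen and Sun \cite{CS} proved the Shapiro lemma for Schwartz homology, which is $(\g,K)$-homology. This covers the transitive case of Theorem \ref{B} with $J=K$ and $U=M$, and it allows infinite dimensional fibers, which we do not consider. Actions with finitely many orbits are studied in \cite{AGKL,BC,CS}.

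In another direction, Prelli \cite{Pre} extended the de-Rham theorem of \cite{AG2} to non-affine manifolds. Aizenbud and Carmeli \cite{AC} extended the relative de-Rham theorem to all Nash submersions and proved that the cohomology is Hausdorff. If $G=\R^d$ acts on $X\times\R^d$ by translations, then $C(\g,\G(U))$ is the relative de-Rham complex of $U\to X$, and Theorem \ref{B}(i) is their result for this submersion. The new feature here is that the stabilizers and their representations vary, so the rank of the differential of $\cC$ can jump. Part (ii) is an Archimedean relative of the $p$-adic localization principle of \cite{BZ}. A localization principle for reductive groups acting on affine varieties is proved in \cite{AG3}.

We borrow several ideas. The resolution by a relative de-Rham complex comes from \cite{AG2}, and the elimination of closed strata is used in \cite{AGKL,AC}. Passing to a transversal goes back to van Est; see \cite{Cr}. Basic subcomplexes, and the changes of variables that we apply to them, are due to H.~Cartan, Mathai--Quillen and Kalkman; see \cite{GS}. The main analytic input is Malgrange's division theorem.

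\subsection{Structure of the paper}

Section \ref{Prel} contains the preliminaries, including a stratification theorem and a division theorem for Schwartz sections.

In section \ref{DeRham} we construct finite dimensional equivariant models of de-Rham complexes and prove a relative de-Rham theorem with supports.

In section \ref{Shap} we prove Theorems \ref{A}, \ref{B} and \ref{C}.

Section \ref{Ext} gives applications and describes the limits of the method.

The stratification theorem is proved in appendix \ref{App}.

\section{Preliminaries}\label{Prel}

All Nash manifolds are separated. A \emph{cover} is a finite cover by open semi-algebraic sets.

\subsection{Nash manifolds and Nash groups}

Besides standard semi-algebraic geometry \cite{BCR,vdD}, we use the following facts.
\begin{itemize}
\item[(N1)] A Nash manifold has a cover by sets Nash diffeomorphic to Euclidean spaces \cite{Shi}. A surjective Nash submersion has Nash sections over the members of some cover \cite{AG2}. Hence a Nash map that becomes a product after base change by a surjective Nash submersion is a Nash locally trivial fibration.
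\item[(N2)] A semi-algebraic family of Nash submanifolds of $\R^n$ is Nash trivial over each piece of some finite partition of its base into Nash manifolds \cite{CoS}.
\item[(N3)] (Artin--Mazur, \cite[\S 8.4]{BCR}.) Given finitely many Nash functions on $\R^m$, there is a Nash diffeomorphism from $\R^m$ onto a connected component of a nonsingular affine algebraic set that turns them into polynomials.
\item[(N4)] Let $G$ be a Lie group with finitely many components and $K$ a maximal compact subgroup. Then $G/K$ is contractible, and every compact subgroup of $G$ is conjugate into $K$.
\item[(N5)] (\cite{Sun}.) Let $G$ be almost linear. Its compact subgroups are Nash, and its quotients by Nash subgroups are affine Nash manifolds. The Iwasawa decomposition gives a Nash retraction $r:G\to K$ with $r(gk)=r(g)k$.
\end{itemize}

\begin{theorem}\label{strat}
In the setting of Theorem \ref{B} there is a partition $M=Z_1\sqcup\dots\sqcup Z_n$ into invariant Nash submanifolds such that each union $Z_1\cup\dots\cup Z_j$ is closed, and each $Z_j$ has a slice with the following further properties. (We identify $\sigma$ with $\iota(\sigma)$.)
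\begin{itemize}
\item[(d)] $\sigma$ is Nash diffeomorphic to a Euclidean space, and $Y$ is a neighborhood of the zero section in a $\Gamma$-equivariant Nash vector bundle over $\sigma$.
\item[(e)] The sets $\{(gL,s)\in G/L\times\sigma\mid gs=s\}$ and
$$N:=\{(Jg,s)\in (J\backslash G)\times\sigma\mid gs\in U\}$$
are Nash trivial fibrations over $\sigma$.
\end{itemize}
\end{theorem}

The proof is given in appendix \ref{App}.

\subsection{Schwartz functions on Nash manifolds}

Put $\widetilde E=E^*\otimes D_M$, where $D_M$ is the bundle of densities. Then $\G(M,E)=\Sc(M,\widetilde E)^*$, with the strong topology.
\begin{itemize}
\item[(S1)] (\cite{AG1,AG2}.) $\Sc(M,E)$ is a nuclear Fr\'echet space. For open semi-algebraic $U$, $\Sc(U,E)$ is the closed subspace of sections that are flat (vanish with all derivatives) outside $U$. Restriction of Schwartz sections to a closed Nash submanifold is onto.
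\item[(S2)] (\cite{AG1}.) A smooth function is \emph{tempered} if, in the charts of a cover, all its derivatives are bounded by Nash functions. Tempered functions form a sheaf, are preserved by Nash pull-backs, and act on Schwartz sections. Every cover $\{U_i\}$ has a subordinate tempered partition of unity $\{\alpha_i\}$ with $\alpha_i\Sc(M,E)\subset\Sc(U_i,E)$. Thus $\Sc$ and $\G$ have short exact Mayer--Vietoris sequences.
\item[(S3)] (\cite[Appendix B]{AG3}.) Integration along the fibers of a Nash submersion $\phi$ is a continuous map of spaces of Schwartz densities. Its transpose is the pull-back $\phi^*$ of generalized Schwartz sections.
\end{itemize}

For a locally closed semi-algebraic set $Z\subset M$, choose an open semi-algebraic set $M'$ in which $Z$ is closed, and put
$$\Sc_Z(M,E)=\Sc(M',E)/\Sc(M'\setminus Z,E),\qquad \G_Z(M,E)=\Sc_Z(M,\widetilde E)^*.$$
By (S2) these spaces do not depend on $M'$. If $Z'$ is closed in $Z$, we have an exact sequence
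\begin{equation}\label{ses}
0\to\Sc_{Z\setminus Z'}(M,E)\to\Sc_Z(M,E)\to\Sc_{Z'}(M,E)\to0.
\end{equation}
\begin{itemize}
\item[(S4)] (Borel's lemma, \cite[Appendix B]{AG4}.) Let $Z$ be a Nash submanifold with normal bundle $\nu$. Then $\Sc_Z(M,E)$ is the inverse limit of its quotients by the sections vanishing to order $k$ on $Z$. Dually, $\G_Z(M,E)$ has an exhaustive increasing filtration with factors $\G(Z,E\otimes\operatorname{Sym}^k\nu\otimes|\det\nu|)$, $k\ge0$.
\item[(S5)] (\cite[\S 3]{AG2}.) Let $W$ be an affine Nash manifold. Its de-Rham complexes with coefficients in $\G$ and in $C^\infty$ map quasiisomorphically to the one with coefficients in the space $C^{-\infty}$ of all generalized functions. For a Nash bundle $F$ over $X$, the exterior product identifies $H^*(W)\otimes\G(X,F)$ with the cohomology of the relative de-Rham complex of $W\times X\to X$ with generalized Schwartz coefficients in $F$.
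\end{itemize}

\subsection{Nuclear Fr\'echet spaces}\label{NF}

Nuclear Fr\'echet spaces are reflexive. A closed subspace of the dual of such a space is again such a dual, and in particular is an LB-space. A map of Fr\'echet spaces has closed image if and only if its transpose has weak-$*$ closed image. Together with the Hahn--Banach theorem, this gives two facts on bounded complexes of nuclear Fr\'echet spaces (cf.\ \cite[Appendix A]{CHM}).
\begin{itemize}
\item If the homology is Hausdorff, then the cohomology of the dual complex is Hausdorff and is its dual.
\item A morphism is a quasiisomorphism if and only if its transpose is one.
\end{itemize}

\begin{lemma}\label{count}
Let $A\xrightarrow{u}B\xrightarrow{v}C$ be a complex of nuclear Fr\'echet spaces. If $\ker u^*/\im v^*$ has at most countable dimension, then $v$ has closed image.
\end{lemma}
\begin{proof}
Let $D$ be an algebraic complement of $\im v^*$ in $\ker u^*$, with its finest locally convex topology. The map $C^*\oplus D\to\ker u^*$ is a continuous surjection of LB-spaces, so it is open. The preimage of $\im v^*$ is the closed subspace $C^*\oplus0$. Hence $\im v^*$ is closed, and by reflexivity it is weak-$*$ closed.
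\end{proof}

\subsection{Division of Schwartz sections}

Let $A$ be a morphism of vector bundles. We say that a section $f$ is \textbf{formally divisible} by $A$ at a point if its Taylor series at this point is the image under $A$ of a formal section. We use two classical results.
\begin{itemize}
\item (Malgrange; \cite[Ch.~VI]{Mal}, \cite[Ch.~VI]{Tou}.) If $A$ is a real analytic matrix and a smooth vector-valued function $f$ is formally divisible by $A$ at every point, then $f=Au$ with $u$ smooth.
\item (\cite[Lemme V.2.4]{Tou}.) Finitely many smooth functions flat on a closed set can be written as $\psi f_j$, where $\psi$ and the $f_j$ are smooth and flat on this set, and $\psi>0$ outside it.
\end{itemize}

\begin{theorem}\label{div}
Let $A:F_1\to F_2$ be a morphism of Nash bundles over $Y$, and let $\sigma\subset Y$ be a closed Nash submanifold. If $f\in\Sc_\sigma(Y,F_2)$ is formally divisible by $A$ at every point of $\sigma$, then $f\in A\,\Sc_\sigma(Y,F_1)$.
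\end{theorem}
\begin{proof}
Case 1. $\sigma=Y=\R^n$ and $A$ is a polynomial matrix.

View Schwartz functions as smooth functions on the sphere $S^n$ that are flat at $\infty$. For large $k$ the matrix $A'=(1+|x|^2)^{-k}A$ is analytic on $S^n$. Write $f=\psi f'$ with $\psi,f'$ Schwartz and $\psi>0$ on $\R^n$. Then $f'$ is formally divisible by $A'$ at every point of $S^n$, so $f'=A'u$ with $u$ smooth on $S^n$. Thus $f$ is the image under $A$ of the Schwartz section $(1+|x|^2)^{-k}\psi u$.

Case 2. $\sigma=Y=\R^m$ and $A$ is a Nash matrix.

By (N3) we may regard $Y$ as a component of a nonsingular algebraic set $X\subset\R^n$, and $A$ as a polynomial matrix. Let $h_1,\dots,h_l$ generate the ideal of $X$. Extend $f$ by zero to $X$, and then to a Schwartz section on $\R^n$. The extension is formally divisible by the block matrix $(A,h_1\mathrm{Id},\dots,h_l\mathrm{Id})$ at every point of $\R^n$. Apply Case 1 and restrict to $Y$.

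Case 3. The general case.

By a partition of unity we may assume that $Y=\R^m$, that $A$ is a Nash $p\times q$ matrix, and that $\sigma$ is cut out transversally by Nash functions $z_1,\dots,z_b$. Apply (N3) to the $z_j$ and the entries of $A$. Let $R$ be the coordinate ring of the resulting algebraic set, and let $I=(z_1,\dots,z_b)\subset R$. By the Artin--Rees lemma there is $c$ such that
$$AR^q\cap I^{k+c}R^p\subset I^kAR^q\qquad\text{for all }k\ge0.$$
The ring of formal power series at a point of $Y$ is flat over $R$, so the same inclusions hold over it. At points outside $\sigma$, the ideal $I$ generates the unit ideal of this ring.

Represent $f$ by an element of $\Sc(Y)^p$. Case 2, applied to a matrix of generators of $AR^q+I^cR^p$, gives $f=Au+f_0$ with $u\in\Sc(Y)^q$ and $f_0\in I^c\Sc(Y)^p$.

Suppose that $f_k\in I^{k+c}\Sc(Y)^p$ is formally divisible by $A$ on $\sigma$. By the inclusions above, it is formally divisible everywhere on $Y$ by a matrix of generators of $I^kAR^q+I^{k+c+1}R^p$. Case 2 gives
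$$f_k=Au_k+f_{k+1},\qquad u_k\in I^k\Sc(Y)^q,\quad f_{k+1}\in I^{k+c+1}\Sc(Y)^p,$$
and $f_{k+1}$ is again formally divisible by $A$ on $\sigma$. By (S4) the series $u+\sum u_k$ converges in $\Sc_\sigma(Y)^q$, and $A$ maps its sum to $f$.
\end{proof}

\section{De-Rham theorem with finite models and supports}\label{DeRham}

\subsection{Finite dimensional models}

\begin{lemma}\label{temp}
On an affine Nash manifold $N$, the inclusion $\Omega_{temp}(N)\subset\Omega(N)$ of the tempered forms in the smooth forms is a quasiisomorphism.
\end{lemma}
\begin{proof}
For open semi-algebraic $W\subset N$ put $D(W)=\Omega(W)/\Omega_{temp}(W)$. The radial homotopy operator on $\R^n$ preserves tempered forms, so $D(W)$ is acyclic when $W\cong\R^n$. A tempered partition of unity subordinate to a shrinking of a cover $\{W_1,W_2\}$ gives short exact Mayer--Vietoris sequences for $\Omega_{temp}$ and $\Omega$, hence for $D$.

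Suppose that $H^{k-1}(D(W))=0$ for all $W$. Then $H^k(D(W_1\cup W_2))$ embeds in $H^k(D(W_1))\oplus H^k(D(W_2))$. By (N1), $H^k(D(W))=0$ for all $W$. The lemma follows by induction on $k$.
\end{proof}

Let a compact Nash group $L$ act on $N$. For $\lambda\in\fl$ let $i_\lambda$ be the contraction with the vector field $\lambda_N(x)=\frac{d}{dt}\big|_{0}\exp(-t\lambda)x$. Then $\lambda$ acts on forms by $di_\lambda+i_\lambda d$.

\begin{definition}
A \textbf{model} of $N$ is a finite dimensional subcomplex $Q\subset\Omega_{temp}(N)$, stable under $L$ and all the $i_\lambda$, such that $H^*(Q)\to H^*(N)$ is an isomorphism.
\end{definition}

\begin{proposition}\label{model}
Every affine Nash $L$-manifold has a model.
\end{proposition}
\begin{proof}
The projections onto the $L$-isotypic components preserve tempered forms, and $H^*(N)$ is finite dimensional. So, by Lemma \ref{temp}, the complex $\Omega'$ of $L$-finite tempered forms computes $H^*(N)$.

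For a finite dimensional $L$-stable graded subspace $X\subset\Omega'$, let $\langle X\rangle$ be the span of the forms $i_{\lambda_1}\cdots i_{\lambda_l}x$ with $x\in X$ and $l\ge0$. It is finite dimensional and stable under $L$ and the $i_\lambda$. By Cartan's formula, $d\langle X\rangle\subset\langle X\rangle+\langle dX\rangle$.

Start with $Q=\langle X\rangle$, where $X$ consists of closed forms and maps onto $H^*(N)$. Suppose that $H^j(Q)\to H^j(N)$ is injective for $j>k$. Choose a finite dimensional $L$-stable space $X'\subset\Omega'^{\,k-1}$ with $dX'=Q^k\cap d\Omega'$, and replace $Q$ by $Q+\langle X'\rangle$. This does not change $Q$ in degrees $\ge k$, and it makes the map injective for $j=k$ as well. Descending induction on $k$ finishes the proof.
\end{proof}

\subsection{Relative de-Rham theorem with supports}

Let $\phi:W\to X$ be a Nash submersion, $Z\subset X$ a closed Nash submanifold and $F$ a Nash bundle over $X$. Denote the relative de-Rham complex supported over $Z$ by
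$$DR_Z(W/X,F):=\G_{\phi^{-1}(Z)}(W,\Omega^\bullet_{W/X}\otimes\phi^*F).$$

\begin{theorem}\label{rel}
Suppose that $\phi^{-1}(Z)\to Z$ is a Nash locally trivial fibration with affine fibers. Let $Q$ be a finite dimensional complex of tempered forms on $W$ that maps quasiisomorphically to the de-Rham complex of each of these fibers. Then
$$Q\otimes\G_Z(X,F)\to DR_Z(W/X,F),\qquad \mu\otimes f\mapsto\mu\cdot\phi^*f,$$
is a quasiisomorphism.
\end{theorem}
\begin{proof}
The relative differential commutes with functions pulled back from $X$, and the normal bundle of $\phi^{-1}(Z)$ is the pull-back of the normal bundle $\nu$ of $Z$. So our map is a map of filtered complexes for the filtrations (S4). On the $k$-th factor it induces the analogous map for $\phi^{-1}(Z)\to Z$ and the bundle $F\otimes\operatorname{Sym}^k\nu\otimes|\det\nu|$. We may therefore assume $Z=X$.

Cover $X$ by sets $X_i\cong\R^a$ over which $W$ is a product $W_0\times X_i$. By Lemma \ref{temp}, a closed form $\mu\in Q$ differs on $W_0\times X_i$ from the pull-back of $\mu|_{W_0\times0}$ by the differential of a tempered form. Hence, over every open semi-algebraic subset of $X_i$, our map induces on cohomology the isomorphism of (S5). Now apply Mayer--Vietoris.
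\end{proof}

\section{Shapiro lemma}\label{Shap}

\subsection{Transitive actions}

\begin{proof}[Proof of Theorem \ref{A}]
For a principal $H$-bundle $P$, let $A(P)$ be the complex of smooth $V$-valued forms $\omega$ on $P$ with $R_h^*\omega=h^{-1}\omega$ for all $h\in H$. Here $R_h$ is the right translation. Let $\pi:G\to M$ be the orbit map. Evaluation on the right invariant fields $\frac d{dt}\big|_0\exp(-t\xi)g$ gives, for open $W\subset M$, an isomorphism
$$A(\pi^{-1}(W))\cong C(\g,C^\infty(W,E)).$$
In particular $A(H)\cong C(\h,V)$. So a section of $\pi$ over $W$ gives
\begin{equation}\label{loc}
C(\g,C^\infty(W,E))\cong A(W\times H)\cong\Omega(W)\otimes C(\h,V).
\end{equation}

Step 1. Passage to smooth sections.

If the section is Nash, then \eqref{loc} comes from an isomorphism of Nash bundles. It therefore holds with coefficients in $\G$ and in $C^{-\infty}$ too. If $W$ is also affine, (S5) shows that the maps
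$$C(\g,\G(W,E))\to C(\g,C^{-\infty}(W,E))\leftarrow C(\g,C^\infty(W,E))$$
are quasiisomorphisms. By (N1) and Mayer--Vietoris this is also true for $W=M$. It remains to compute the cohomology of $A(G)$.

Step 2. Restriction to $K/L$.

We have $K\cap H=L$. By (N4) and the exact sequences of homotopy groups, $K/L\subset M$ is a homotopy equivalence. The complexes $A(G)$ and $A(KH)$ are the global sections of complexes of fine sheaves on $M$ and on $K/L$. By \eqref{loc}, their cohomology sheaves are locally constant with stalks $H^q(\h,V)$, and those on $K/L$ are the restrictions of those on $M$. Comparing the hypercohomology spectral sequences, we see that $A(G)\to A(KH)$ is a quasiisomorphism. We also see that the cohomology is finite dimensional, and that \eqref{old} holds if $M$ is contractible.

Step 3. Averaging.

The connected group $K$ acts on $A(KH)$ by left translations. By Cartan's formula it acts trivially on the cohomology. Thus averaging shows that $A(KH)^K\subset A(KH)$ is a quasiisomorphism. The group $K\times H$ acts transitively on $KH$ by $(k,h)g=kgh^{-1}$, and the stabilizer of $1$ is the diagonal $L$. Evaluation at $1$ identifies $A(KH)^K$ with $C(\fk\oplus\h,L;V)$. This proves the formula.

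Step 4. Necessity of contractibility.

Suppose that \eqref{old} always holds. For $V=\R[H/H^0]$ and $i=0$ it says that $1=|H/H^0|$, so $H$ and $L$ are connected. For $V=\Lambda^{\dim\h}\h$, Poincar\'e duality \cite[Corollary 3.6]{KV} shows that $H^i(\fk\oplus\h,L;V)\ne0$ for $i=\dim\h+\dim K/L$. Hence $\dim K/L=0$. So $K=L$ and $M$ is contractible.
\end{proof}

\subsection{One family of orbits}

We work in the setting of Theorem \ref{B}. Fix a stratum $Z$ and its slice from Theorem \ref{strat}.

Since the orbit dimension is constant, the $\h_y$ form a Nash subbundle of $Y\times\g$. So the complexes $\cA_y=C(\h_y,E_y)$ form an $L$-equivariant complex $\cA$ of Nash bundles over $Y$. As $L^0$ acts trivially on $Y$, we have $\fl\subset\h_y$ for all $y$, and the contractions $i_\lambda$, $\lambda\in\fl$, act on $\cA$. We denote their common kernel by $\cA_{hor}$.

The group $L$ acts on the manifold $N$ of (e) by $l(Jg,s)=(Jgl^{-1},s)$. Let $Q$ be a model of $N$. On a tensor product of forms with $\cA$, let $i_\lambda$ be the sum of the two contractions. An element is \textbf{basic} if it is $L$-invariant and is killed by all the $i_\lambda$. Define
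$$\cC_y=\{\omega\in (Q\otimes\cA_y)^{L^0}\mid i_\lambda\omega=0\text{ for all }\lambda\in\fl\}.$$

\begin{theorem}\label{one}
The $\cC_y$ form a $\Gamma$-equivariant complex $\cC$ of Nash bundles over $Y$. Let $\tau$ be either $\sigma$ or a point of $\sigma$. Then there are continuous quasiisomorphisms
$$C(\g,J;\G_{G\tau\cap U}(M,E))\longrightarrow B_\tau\longleftarrow\G_\tau(Y,\cC)^\Gamma$$
of bounded complexes of duals of nuclear Fr\'echet spaces. They commute with the maps induced by the inclusions $\{s\}\subset\sigma$.
\end{theorem}

\begin{proof}
Taking invariants of a compact group is exact, by averaging. We use this several times.

Step 1. A resolution.

Let $L$ act on $G\times Y$ by $l(g,y)=(gl^{-1},ly)$. The quotient $W$ is a Nash manifold fibered over $G/L$. By (a), the map $(g,y)\mapsto g\iota(y)$ induces a $G$-equivariant submersion $\phi:W\to M$. By (b),
$$\phi^{-1}(\overline Z)=\phi^{-1}(Z)=G/L\times\sigma.$$
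The base change of $\phi^{-1}(Z)\to Z$ by the surjective submersion $G\times\sigma\to Z$ is $G\times\{(hL,s)\mid hs=s\}$. It is a product by (e). So $\phi^{-1}(Z)\to Z$ is a Nash locally trivial fibration. Its fibers $G_s/L$ are affine, and they are contractible by (c).

Put $X=U\setminus(\overline Z\setminus Z)$. Theorem \ref{rel}, applied to the complex of constants, shows that
$$\G_{G\tau\cap U}(M,E)\to DR_{G\tau\cap U}(\phi^{-1}(X)/X,E)$$
is a quasiisomorphism. It commutes with $\g$ and $J$. Apply $C(\g,J;\,\cdot\,)$, and let $B_\tau$ be the total complex on the right. This gives the first quasiisomorphism.

Step 2. A change of variables.

Lift everything to $G\times Y$, and identify the fiber of $E$ at $g\iota(y)$ with $E_y$ by means of $g$. By (a), the tangent space at $(g,y)$ to the fiber of $G\times Y\to M$ is $g\h_y\oplus0$. So the elements of $B_\tau$ become generalized sections $\omega$ of the bundle with fibers $\Hom(\Lambda^\bullet(\g\oplus\h_y),E_y)$, along the set $\{(g,s)\in G\times\tau\mid gs\in U\}$. They are the sections that are invariant under $J\times L$ and are killed by contraction with $\mathfrak j\oplus\fl$.

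The differential contains no derivatives in $y$. For fixed $y$ it is the Lie algebra differential of $\g\oplus\h_y$, acting on functions $f:G\to E_y$ by
$$((\xi,\eta)f)(g)=(\partial_{\eta-\Ad_g^{-1}\xi}f)(g)+\eta\cdot f(g).$$
Here $\partial_\zeta$ is the left invariant vector field defined by $\zeta$. Make the invertible Nash substitution
$$(\xi,\eta)=(\Ad_g(\eta-\zeta),\eta),\qquad(\zeta,\eta)\in\g\oplus\h_y,$$
in all the arguments of $\omega$, and view $\zeta$ as a tangent vector to $G$ in the left trivialization.

We claim that the differential becomes that of the tensor product $\Omega(G)\otimes\cA_y$. This is an identity of differential operators, so it can be checked on smooth sections. By the Leibniz rule it suffices to consider functions and the tautological $1$-cochains $\xi$ and $\eta$.

On functions both differentials are $f\mapsto\partial_\zeta f+\eta\cdot f$. On $\eta$ both give $-\frac12[\eta,\eta]$. The old differential of $\xi$ is $-\frac12[\xi,\xi]$. For the new one we use $d\zeta=-\frac12[\zeta,\zeta]$ and $d\Ad_g=\Ad_g\circ\operatorname{ad}\zeta$, and obtain
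$$d\big(\Ad_g(\eta-\zeta)\big)=\Ad_g\big([\zeta,\eta-\zeta]-\tfrac12[\eta,\eta]+\tfrac12[\zeta,\zeta]\big)=-\tfrac12\Ad_g[\eta-\zeta,\eta-\zeta].$$
This proves the claim.

In the new variables, the conditions involving $J$ and $\mathfrak j$ say that $\omega$ descends to $(J\backslash G)\times Y$. The vector $(\xi,\eta)=(0,\lambda)$ becomes $(\zeta,\eta)=(\lambda,\lambda)$, and $L$ acts on both $\zeta$ and $\eta$ by $\Ad$. So the conditions involving $L$ and $\fl$ say that $\omega$ is basic.

Using the projection $Y\to\sigma$ from (d), put $N_Y=N\times_\sigma Y$. This is an $L$-invariant open subset of $(J\backslash G)\times Y$ whose part over $\sigma$ is $N$. We have identified $B_\tau$ with the basic part of the total complex $DR_\tau(N_Y/Y,\cA)$.

Step 3. Passage to the model.

Pull $Q$ back to $N_Y$. We get a map of complexes
\begin{equation}\label{mod}
Q\otimes\G_\tau(Y,\cA)\to DR_\tau(N_Y/Y,\cA)
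\end{equation}
that commutes with $L$ and the $i_\lambda$. Filter the basic parts of both sides by the degree in $\cA$. If $\omega=\omega_p+\omega_{p+1}+\dots$ is basic, where $\omega_j$ has degree $j$ in $\cA$, then $\omega_p$ is $L$-invariant and takes values in $\cA^p_{hor}$.

Conversely, every such $\omega_p$ is the leading term of a basic element. To see this, choose an $L$-equivariant projection $\theta:\g\to\fl$, and substitute
$$(v,\eta)\mapsto(v-\theta(\eta)_N,\eta)$$
in all the arguments of $\omega_p$. The result is basic, because $(\lambda_N,\lambda)$ is sent to $(0,\lambda)$. This operation is a polynomial in the contractions with the fields $\lambda_N$ and the multiplications by the components of $\theta$. So it acts on both sides of \eqref{mod}.

Thus the map induced on the $p$-th factors is the $L$-invariant part of
$$Q\otimes\G_\tau(Y,\cA^p_{hor})\to DR_\tau(N_Y/Y,\cA^p_{hor}).$$
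By (d) and (e), each fiber of $N\to\sigma$ is a deformation retract of $N$. So this map is a quasiisomorphism by Theorem \ref{rel}. Hence \eqref{mod} is a quasiisomorphism on the basic parts.

The same substitution identifies $\cC_y$, as a graded vector space, with $(Q\otimes\cA_{hor,y})^{L^0}$. The dimension of this space in each degree is locally constant in $y$, since $L^0$ is compact. Moreover, $\cC$ is the common kernel of the Nash bundle maps $i_\lambda$ and $di_\lambda+i_\lambda d$ on $Q\otimes\cA$. So $\cC$ is a Nash subbundle, and the basic part of the left side of \eqref{mod} is $\G_\tau(Y,\cC)^\Gamma$.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}

For the moment let $M$ be any Nash manifold with an action of the almost linear group $G$. For a locally closed invariant semi-algebraic set $Z$, let $\bC(Z)$ be the complex that computes
$$\bH_i(Z):=H_i(\g,J;\Sc_{Z\cap U}(M,\widetilde E)).$$
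It consists of nuclear Fr\'echet spaces, and its dual is $C(\g,J;\G_{Z\cap U}(M,E))$. Both proofs use the following lemma.

\begin{lemma}\label{fin}
If $Z$ consists of finitely many orbits, then $\bH_i(Z)$ is Hausdorff and its dual has at most countable dimension.
\end{lemma}
\begin{proof}
Let $O$ be an orbit and $F$ an equivariant Nash bundle over it. Apply Theorem \ref{one} to the $G$-manifold $O$, for which $Y$ is a point. It shows that $H^*(\g,J;\G(O\cap U,F))$ is finite dimensional. By (S4) and the dual of \eqref{ses}, the cohomology of $\bC(Z)^*$ has at most countable dimension. Now use Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The boundary of an orbit is an invariant semi-algebraic set of smaller dimension, so it is empty. Thus all orbits are closed, and for each $Z$ as above we have a continuous restriction map
$$\rho_Z:\bH_i(Z)\to\prod_{O\subset Z}\bH_i(O),$$
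where $O$ runs over the orbits in $Z$. Let $Z_j$ be as in Theorem \ref{strat}, and put $F_j=Z_1\cup\dots\cup Z_j$.

Step 1. $\rho_{Z_j}$ is injective.

By Theorem \ref{one} and subsection \ref{NF}, this map is the $\Gamma$-invariant part of
$$H_i(\Sc_\sigma(Y,\widetilde\cC))\to\prod_{s\in\sigma}H_i(\Sc_{\{s\}}(Y,\widetilde\cC)).$$
Here $\Sc_{\{s\}}$ is the space of formal sections at $s$, and the differential of $\widetilde\cC$ is a Nash bundle map. So the map is injective by Theorem \ref{div}.

Step 2. $\rho_{F_j}$ is injective.

The map $\rho_{Z_j}$ factors through $\bH_i(Z_j)\to\bH_i(F_j)$, so the latter map is injective for all $i$. Hence the long exact sequence attached to \eqref{ses} breaks into short exact sequences
\begin{equation}\label{short}
0\to\bH_i(Z_j)\to\bH_i(F_j)\to\bH_i(F_{j-1})\to0.
\end{equation}
By induction on $j$, an element of $\ker\rho_{F_j}$ maps to zero in $\bH_i(F_{j-1})$. It therefore lies in $\ker\rho_{Z_j}=0$.

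Step 3. Conclusion.

The targets of the maps $\rho$ are Hausdorff by Lemma \ref{fin}. Hence so are all the $\bH_i(Z_j)$ and $\bH_i(F_j)$, including $\bH_i(M)$. By subsection \ref{NF}, the space $H^i(\g,J;\G(U,E))$ is Hausdorff and equals $\bH_i(M)^*$. Replacing $E$ by $\widetilde E$ gives the rest of (i).

Since $\rho_M$ is injective, the images of the spaces $\bH_i(O)^*=H^i(\g,J;\G_{O\cap U}(M,E))$ separate the points of the reflexive space $\bH_i(M)$. So they span a dense subspace of its dual. This is (ii).

The sequences \eqref{short} consist of Fr\'echet spaces, so their duals are exact. This gives a filtration of $H^i(\g,J;\G(U,E))$ with factors $H^i(\g,J;\G_{Z_j\cap U}(M,E))$, and Theorem \ref{one} computes these factors.

Finally, let $U=M$, so that $N=(J\backslash G)\times\sigma$. If $J=K$, then $N$ is contractible and $Q=\R$ is a model. If $J=1$ and $G$ is connected, then the left invariant forms on $K$, pulled back by the retraction $r$ of (N5), form a model $Q\cong C(\fk,\R)$. These two models give the complexes stated in (iii).
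\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Z$ be the closed set on which the orbit dimension is not locally constant, and put $M'=M\setminus Z$. We have an exact sequence
$$0\to\bC(M')\to\bC(M)\to\bC(Z)\to0.$$
The set $M'$ is a finite disjoint union of invariant open sets with constant orbit dimension. So $\bH_*(M')$ is Hausdorff by Theorem \ref{B}. By Lemma \ref{fin}, $\bH_*(Z)$ is Hausdorff and its dual has at most countable dimension. Lemma \ref{count} with $u=0$ then shows that the connecting map $\delta:\bH_{i+1}(Z)\to\bH_i(M')$ has closed image.

Let $dx_n\to y$ in $\bC(M)$. We must show that $y$ is a boundary. Denote images in $\bC(Z)$ by bars. Then $\bar y$ is a boundary, so after subtracting a fixed boundary we may assume $\bar y=0$.

Now $d\bar x_n\to0$. By the open mapping theorem there are $x_n'\to0$ in $\bC(M)$ with $d\bar x_n'=d\bar x_n$. The elements $d(x_n-x_n')$ are cycles of $\bC(M')$, their classes lie in $\im\delta$, and they converge to $y$. So the class of $y$ lies in $\im\delta$, which means that $y$ is a boundary in $\bC(M)$. Thus $\bH_i(M)$ is Hausdorff, and (i) follows by duality as before.
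\end{proof}

\section{Applications and possible extensions}\label{Ext}

Take $J=K$, $U=M$ and $i=0$ in Theorem \ref{B}(ii). We get that, when the orbit dimension is constant, the $G$-invariant elements of $\G(M,E)$ supported on single orbits span a dense subspace of $\G(M,E)^G$.

Transversal derivatives are needed here. Let $\R$ act trivially on $M=\R$, and on $E=M\times\R^2$ by $t(y,u,v)=(y,u+ty^2v,v)$. The invariant generalized sections are the pairs $(u,v)$ with $y^2v=0$. The pair $(0,\delta_0')$ is not in the closed span of the invariant sections of order zero.

By \cite[Theorem 7.7]{CS}, the case $J=K$ of Theorem \ref{C} says that all the Schwartz homologies of $\Sc(M,E)$ are Hausdorff. The case $J=1$ shows, for example, that the vector field generating a Nash action of $\R$ or $\R_{>0}$ with finitely many fixed points has closed image in $\Sc(M)$.

Let us compute the example of $SL_2(\R)$ acting on $M=\mathfrak{sl}_2(\R)\setminus0$, with trivial $E$. There are five strata: two nilpotent orbits, the hyperbolic set, and two elliptic sets. All the complexes $\cC$ have zero differential. Their ranks are $1,2,1$ on the first three strata, where $L=\{\pm1\}$, and $1,1$ on the last two, where $L=K$. Put $P=\G(\R_{>0})$ and $D=\G_{\{0\}}(\R)$. The associated graded space of $H^i(\g,\G(M))$ is
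$$P^3\oplus D^2,\qquad P^4\oplus D^4,\qquad P\oplus D^2,\qquad 0\qquad\text{for } i=0,1,2,3.$$

We do not treat actions whose orbit dimension drops along infinitely many orbits. Two parts of the argument are then unavailable. The complex on a slice involves derivatives along the slice, so Theorem \ref{div} does not apply to it. Also, the orbits need not be closed, so the connecting maps between strata need not vanish. We have also not proved Theorem \ref{B} for Nash groups that are not almost linear. Their maximal compact subgroups need not be Nash.

\appendix
\section{Proof of Theorem \ref{strat}}\label{App}

Let $d$ be the dimension of the orbits.

\subsection{Representatives of the orbits}

The group $K$ has finitely many orbit types in $M$. Indeed, the set of points of a given type is semi-algebraic. In any $K$-invariant semi-algebraic set, the smooth locus of top dimension has finitely many components. By the principal orbit theorem, finitely many types fill a dense subset of this locus. What remains has smaller dimension, and we use induction. Let $L_1,\dots,L_l\subset K$ represent the types.

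By (N4), each $G$-orbit contains a point $x$ for which $K_x$ is a maximal compact subgroup of $G_x$. These are the points of the orbit at which the pair $(\dim K_x,|K_x/K_x^0|)$ is lexicographically largest. So they form a semi-algebraic set. Moving $x$ by $K$, we can also arrange that $K_x$ is one of the $L_j$.

By semi-algebraic choice \cite[Ch.~6]{vdD}, there is a semi-algebraic set $\Sigma$ of such points that meets every $G$-orbit exactly once. For semi-algebraic $\Sigma'\subset\Sigma$ we have $\dim G\Sigma'=\dim\Sigma'+d$.

\subsection{The strata}

Let $F\ne\emptyset$ be a closed invariant semi-algebraic set, of dimension $a+d$. By induction on the dimension, it suffices to find finitely many disjoint strata with the required slices that are open in $F$ and whose complement in $F$ has smaller dimension.

Let $F_0\subset F$ be the invariant open subset on which $F$ is a Nash submanifold of dimension $a+d$. Partition $\Sigma\cap F_0$ into Nash submanifolds $\sigma$, each lying in an affine open subset of $M$ and having constant $K_s=L$. We may subdivide these further, and discard pieces of dimension less than $a$.

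The semi-algebraic set of points $s\in\sigma$ with $T_s\sigma\cap T_s(Gs)\neq0$ has empty interior. Otherwise these intersections would form a nonzero smooth subbundle over an open part of $\sigma$. An integral curve of a nowhere vanishing local section would be tangent to the foliation by orbits. It would thus lie in one orbit, contrary to the choice of $\Sigma$. So we may assume that $\dim\sigma=a$ and that the intersection is zero everywhere on $\sigma$.

By (N2) and (N5) we may also assume (e). By cell decomposition we may assume $\sigma\cong\R^a$. Now $G\times\sigma\to F_0$ is a submersion, so $Z=G\sigma$ is a Nash submanifold that is open in $F$. The sets $Z$ are disjoint, and the complement of their union in $F$ has dimension less than $a+d$. Property (c) holds by construction.

\subsection{The slices}

Let $s\in\sigma$. We claim that $L^0$ acts trivially on $T_sM/T_s(Gs)$. The Lie algebras $\g_x$ of the stabilizers form a subbundle of $M\times\g$. So any $\eta\in\g_s$ extends to a smooth local section $\eta(x)\in\g_x$. The value at $x$ of the vector field of $\eta$ equals the value at $x$ of the vector field of $\eta-\eta(x)$. Differentiating at $x=s$, we see that the linearization of this vector field takes values in $T_s(Gs)$. This proves the claim.

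The fixed point set $M^{L^0}$ is a Nash submanifold, on which $\Gamma$ acts. By the claim and the compactness of $L^0$, its tangent space at $s$ maps onto $T_sM/T_s(Gs)$.

Choose a connected $\Gamma$-invariant affine open neighborhood $X$ of $\sigma$ in $M^{L^0}$. It exists because $\Gamma$ is finite and fixes $\sigma$, which lies in an affine open set. Embed $X$ equivariantly as a closed Nash submanifold of an orthogonal representation of $\Gamma$. Let $p$ be the nearest point retraction onto $X$. It is equivariant and Nash on an invariant open semi-algebraic neighborhood of $X$ \cite[\S 8.9]{BCR}.

Let $\nu_s$ be the orthogonal complement of $T_sX\cap T_sZ$ in $T_sX$. The $\nu_s$ form a $\Gamma$-equivariant Nash bundle $\nu$ over $\sigma$, and
$$T_sM=\nu_s\oplus T_s\sigma\oplus T_s(Gs).$$
Define $\iota(s,v)=p(s+v)$ on an invariant open semi-algebraic neighborhood $Y$ of the zero section of $\nu$. Property (a) holds along $\sigma$. It is an open, invariant and semi-algebraic condition, so it holds everywhere after shrinking $Y$.

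Then $\iota$ is transversal to $Z$, so $\iota^{-1}(Z)$ is a submanifold of dimension $a$ that contains $\sigma$. Since $Z$ is open in $\overline Z$, the set $\sigma$ is open in $\iota^{-1}(\overline Z)$. Removing the closed invariant set $\iota^{-1}(\overline Z)\setminus\sigma$ from $Y$ gives (b). Property (d) holds by construction. \hfill$\Box$

\begin{thebibliography}{AGKL}
\bibitem[AC]{AC} A. Aizenbud, S. Carmeli, \emph{Relative de Rham theory on Nash manifolds}, arXiv:2105.12417.
\bibitem[AG1]{AG1} A. Aizenbud, D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008).
\bibitem[AG2]{AG2} A. Aizenbud, D. Gourevitch, \emph{The de-Rham theorem and Shapiro lemma for Schwartz functions on Nash manifolds}, Israel J. Math. 177 (2010), arXiv:0802.3305.
\bibitem[AG3]{AG3} A. Aizenbud, D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, with an appendix by the authors and E. Sayag, Duke Math. J. 149 (2009).
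\bibitem[AG4]{AG4} A. Aizenbud, D. Gourevitch, \emph{Smooth transfer of Kloosterman integrals (the Archimedean case)}, Amer. J. Math. 135 (2013).
\bibitem[AGKL]{AGKL} A. Aizenbud, D. Gourevitch, B. Kr\"otz, G. Liu, \emph{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture}, Math. Z. 283 (2016), with an erratum, arXiv:1403.5917.
\bibitem[AGS]{AGS} A. Aizenbud, D. Gourevitch, S. Sahi, \emph{Twisted homology for the mirabolic nilradical}, Israel J. Math. 206 (2015).
\bibitem[BC]{BC} Y. Bao, Y. Chen, \emph{Homological finiteness of representations of almost linear Nash groups}, J. Lie Theory 31 (2021).
\bibitem[BZ]{BZ} J. Bernstein, A. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-Archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
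\bibitem[CHM]{CHM} W. Casselman, H. Hecht, D. Mili\v ci\'c, \emph{Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. 68 (2000).
\bibitem[CS]{CS} Y. Chen, B. Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. 280 (2021), arXiv:1901.00730.
\bibitem[CoS]{CoS} M. Coste, M. Shiota, \emph{Nash triviality in families of Nash manifolds}, Invent. Math. 108 (1992).
\bibitem[Cr]{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).
\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.
\bibitem[KV]{KV} A. Knapp, D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.
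\bibitem[Mal]{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford Univ. Press, 1966.
\bibitem[Pre]{Pre} L. Prelli, \emph{De Rham theorem for Schwartz functions on Nash manifolds}, arXiv:1202.3960.
\bibitem[Shi]{Shi} M. Shiota, \emph{Nash manifolds}, Lecture Notes in Math. 1269, Springer, 1987.
\bibitem[Sun]{Sun} B. Sun, \emph{Almost linear Nash groups}, Chinese Ann. Math. Ser. B 36 (2015).
\bibitem[Tou]{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\end{thebibliography}

\end{document}
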